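\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Hdim}{H.dim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the integral test for intersections with rectifiable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ivrii and Vu showed that the integral $\int_0^1 \frac{dt}{\phi(t)}$ decides whether a continuum which is uniformly porous on lines can meet a rectifiable curve in a set of positive $\mathcal H^\phi$ measure. We give a short elementary proof of their theorem. In the convergent case, the curve comes from a greedy walk along a finite chain. The divergent case is an induction on the number of points of a finite set, which replaces the traveling salesman theorem. Neither argument needs the original assumption that $\phi(t)/t$ is monotone. We also give a direct proof of the companion theorem on chord-arc curves.
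\end{abstract}

\section{Introduction}

A rectifiable curve can meet the von Koch snowflake in a set of Hausdorff dimension $1$, but never in a set of positive length. The first fact has little to do with the snowflake: answering a question of Kirchheim, Balka and Harangi \cite{BH} proved it for every continuum with more than one point. Recently, Ivrii and Vu \cite{IV} located the exact threshold between the two facts in terms of gauge functions. The purpose of this note is to give a simpler proof of their result.

By a {\em gauge function} we mean a continuous non-decreasing function $\phi:[0,\infty)\to[0,\infty)$ which vanishes precisely at $0$. A compact set $K\subset\mathbb R^d$ is {\em uniformly porous on lines} (UPL) with constant $0<\eta\le1$ if for all $a\ne b$ in $\mathbb R^d$, some point $x$ of the segment $[a,b]$ satisfies
$$
\dist(x,K)\ge\eta\,|a-b|.
$$
The terminology comes from Cohen \cite{Cohen}. The snowflake is one example, and others can be found in \cite{IV}.

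\begin{theorem}
\label{main}
Let $K\subset\mathbb R^d$, $d\ge2$, be a compact set and $\phi$ be a gauge function. If $K$ is UPL and
$$
\int_0^1\frac{dt}{\phi(t)}=\infty,
$$
then every rectifiable curve $\gamma$ satisfies $\mathcal H^\phi(K\cap\gamma)=0$. If $K$ is connected, has more than one point and
$$
\int_0^1\frac{dt}{\phi(t)}<\infty,
$$
then some rectifiable curve $\gamma$ satisfies $\mathcal H^\phi(K\cap\gamma)>0$.
\end{theorem}

This is \cite[Theorem 1.1]{IV}, except that Ivrii and Vu work under the standing assumption that $\phi(t)/t$ is non-increasing. (For such gauges, continuity on $(0,\infty)$ is automatic.)

A simple curve is {\em chord-arc} with constant $C\ge1$ if any two of its points $a,b$ bound a subarc of length at most $C|a-b|$. We also reprove \cite[Theorem 1.2]{IV}, with an explicit bound:

\begin{theorem}
\label{main-cac}
Let $K\subset\mathbb R^d$, $d\ge2$, be a compact set. If $K$ is UPL with constant $\eta$ and $\gamma$ is chord-arc with constant $C$, then
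$$
\Hdim(K\cap\gamma)\le1-\frac{\eta^2\log2}{16\,C}.
$$
If $K$ is connected and has more than one point, then for each $s<1$, some chord-arc curve $\gamma$ satisfies $\Hdim(K\cap\gamma)>s$.
\end{theorem}

\subsection*{The convergent case}

Ivrii and Vu iterate a cube selection lemma from \cite{BH} to obtain a tree of subcontinua of $K$. They spread mass over the tree, bound the covering numbers of the support by a recursion, and then construct a curve through the support. We produce the curve and the measure at the same time. We walk along a fine chain in $K$, deposit as much mass as the gauge allows, and jump over the set which has become saturated. A jump of size about $t$ accounts for mass $\phi(t)$, so the length of the walk is at most a constant times $\int dt/\phi(t)$ times the total mass. As the walk has to cross $K$, the total mass cannot be small.

\subsection*{The divergent case}

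As in \cite{IV}, the goal is to show that the covering numbers of $K\cap\gamma$ are integrable. Ivrii and Vu deduce this from the traveling salesman theorem of Jones \cite{Jones} and Okikiolu \cite{Okikiolu}, combined with a power saving for the covering numbers of $K$ in thin tubes. We need neither of these. We list finitely many points of $K\cap\gamma$ in order, use a single hole of $K$ to cut the list in two, and apply induction. No cubes or beta numbers appear, and the constants do not depend on $d$.

\section{Background on contents and chains}

We write $\ell(\gamma)$ for the length of a curve and use the same letter for a curve and its image. The {\em Hausdorff content} of a set $F$ is
$$
\mathcal H^\phi_\infty(F)=\inf\Bigl\{\sum_i\phi(\diam U_i):F\subset\bigcup_iU_i\Bigr\},
$$
where the infimum runs over countable covers by bounded sets. It vanishes if and only if $\mathcal H^\phi(F)$ does, because a cover with a small sum necessarily consists of small sets.

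For a non-empty bounded set $F\subset\mathbb R^d$ and $r>0$, let $\mathcal P_F(r)$ be the largest number of points of $F$ whose mutual distances are strictly greater than $r$. Clearly,
\begin{equation}
\label{eq:packing}
\mathcal P_{F\cup G}(r)\le\mathcal P_F(r)+\mathcal P_G(r),
\qquad
\mathcal P_F(r)=1\ \text{ for } r\ge\diam F.
\end{equation}
The closed balls of radius $r$ around an extremal configuration cover $F$. Hence $F$ is a union of $\mathcal P_F(r)$ sets of diameter at most $2r$.

A {\em $\delta$-chain} is a finite sequence $z_0,\dots,z_m$ with $|z_{j+1}-z_j|\le\delta$ for all $j$. If $K$ is connected and $\delta>0$, then any two points of $K$ are joined by a $\delta$-chain in $K$, since the points which can be reached from a given one form an open and closed subset of $K$.

\section{Connected compact sets}

Throughout this section, $K\subset\mathbb R^d$ is a connected compact set of diameter $D>0$. The second half of Theorem \ref{main} follows by taking $a\ne b$ in the next statement.

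\begin{theorem}
\label{lower}
If $\int_0^1\frac{dt}{\phi(t)}<\infty$, then any two points $a,b\in K$ are joined by a rectifiable curve $\gamma\subset\mathbb R^d$ with
$$
\ell(\gamma)\le8\,\mathcal H^\phi_\infty(K\cap\gamma)\int_0^D\frac{dt}{\phi(t)}.
$$
\end{theorem}

We first prove a finite version:

\begin{lemma}
\label{walk}
For every $\delta>0$, there are a polygonal curve $\gamma$ from $a$ to $b$ and a measure $\mu$ on a finite subset of $K\cap\gamma$ such that
\begin{equation}
\label{eq:frostman}
\mu(U)\le\phi(\diam U+\delta)
\end{equation}
for every non-empty bounded set $U$, and
\begin{equation}
\label{eq:walk-length}
\ell(\gamma)\le8\,\mu(K)\int_0^{D+\delta}\frac{dt}{\phi(t)}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a $\delta$-chain $a=z_0,\dots,z_m=b$ in $K$. For a measure carried by the chain, it is enough to check \eqref{eq:frostman} on the finitely many subsets of the chain. Start with $\mu=0$ and $x_1=z_0$. On arriving at $x_k$, do the following.

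\smallskip

\noindent{\em Deposit.} Add to $\mu$ the largest point mass at $x_k$, possibly zero, for which \eqref{eq:frostman} remains true. By maximality, some subset $U_k\ni x_k$ of the chain is now saturated:
$$
\mu(U_k)=\phi(r_k),\qquad r_k:=\diam U_k+\delta.
$$

\noindent{\em Jump.} Let $j$ be the largest index with $|z_j-x_k|\le3r_k$. If $j=m$, set $x_{k+1}=b$ and stop. Otherwise, move to $x_{k+1}=z_{j+1}$ and repeat.

\smallskip

The walk moves forward along the chain, so it stops after a finite number $p$ of rounds. Let $\gamma$ be the polygonal curve with vertices $x_1,\dots,x_{p+1}$ and $\mu$ be the final measure. It satisfies \eqref{eq:frostman}, and since mass is never removed, all the sets $U_k$ are still saturated. The jump rule gives
$$
|x_{k+1}-x_k|\le3r_k+\delta\le4r_k
\qquad\text{and}\qquad
|x_l-x_k|>3r_k\ \text{ for } k<l\le p.
$$

For $t>0$, let $n(t)$ be the number of indices $k$ with $t\le r_k\le2t$. If $k<l$ are two such indices, then $U_k$ and $U_l$ are disjoint, as otherwise $|x_l-x_k|\le r_k+r_l\le3r_k$. Each of these sets has mass at least $\phi(t)$, so $n(t)\le\mu(K)/\phi(t)$. The index $k$ is counted exactly when $t\in[r_k/2,r_k]$, and therefore
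\[
\ell(\gamma)\le4\sum_{k=1}^pr_k=8\int_0^{D+\delta}n(t)\,dt\le8\,\mu(K)\int_0^{D+\delta}\frac{dt}{\phi(t)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $\gamma_n$ and $\mu_n$ be given by Lemma \ref{walk} with $\delta=1/n$, and parametrize $\gamma_n$ on $[0,1]$ with constant speed. The total masses are bounded by \eqref{eq:frostman}, and hence the lengths are bounded by \eqref{eq:walk-length}. Along a subsequence, $\gamma_n$ converges uniformly to a curve $\gamma$ from $a$ to $b$, and $\mu_n$ converges weakly to a measure $\mu$ on $K$. As $\mu_n$ is carried by $K\cap\gamma_n$, the limit is carried by $K\cap\gamma$. Since $\mu_n(K)\to\mu(K)$ and length is lower semicontinuous,
$$
\ell(\gamma)\le8\,\mu(K)\int_0^D\frac{dt}{\phi(t)}.
$$
If $V$ is the open $\varepsilon$-neighborhood of a bounded set $U$, then
$$
\mu(\overline U)\le\mu(V)\le\liminf_{n\to\infty}\mu_n(V)\le\phi(\diam U+2\varepsilon).
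$$
Letting $\varepsilon\to0$ and summing over a cover of $K\cap\gamma$, we get $\mu(K)\le\mathcal H^\phi_\infty(K\cap\gamma)$.
\end{proof}

\begin{remark}
Saturated sets come from the usual proof of Frostman's lemma \cite[Chapter 8]{Mattila}, and Ivrii and Vu also count saturated cubes by their mass. Jumping to the last exit is borrowed from loop erasure. Passing from chains to a curve is a standard step in the study of continua of finite length, see for instance \cite{AO}.
\end{remark}

We turn to chord-arc curves. The rest of this section is not needed for Theorem \ref{main}. Ivrii and Vu appeal to the theorem of Badger and Vellis \cite{BV} that sets of Assouad dimension less than $1$ lie on bi-Lipschitz lines. Because we are free to choose the subset of $K$, we can construct the bi-Lipschitz map by hand.

Fix an integer $N\ge2$ and a unit vector $e$, and put
$$
\lambda=\frac1{4N},\qquad c_j=(4j-2)\lambda e,\qquad j=1,\dots,N.
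$$
The similarities $z\mapsto c_j+\lambda z$ take the closed unit ball onto disjoint balls $B_1,\dots,B_N$ inside it. Their $n$-fold compositions take it onto $N^n$ disjoint balls of radius $\lambda^n$, which we call the balls of generation $n$. The limit set $E\subset[0,e]$ is a self-similar Cantor set with disjoint pieces, so $\Hdim E=\log N/\log(4N)$, see \cite[Chapter 4]{Mattila}.

\begin{theorem}
\label{embedding}
If $d\ge2$, there is a bi-Lipschitz map $f:\mathbb R^d\to\mathbb R^d$ with $f(E)\subset K$.
\end{theorem}

The curve $f([0,e])$ is chord-arc and meets $K$ in a set of dimension at least $\log N/\log(4N)$. Taking $N$ large gives the second half of Theorem \ref{main-cac}.

We obtain $f$ by twisting in nested spherical shells. This is a familiar source of bi-Lipschitz maps; compare the multitwists of Fletcher and Vellis \cite{FV}.

\begin{lemma}
\label{twist}
Let $M=1+\pi/\lambda$. Given points $y_1,\dots,y_N$ with $|y_j|=|c_j|$, there is an $M$-bi-Lipschitz homeomorphism $T$ of $\mathbb R^d$ which is the identity on $\{|z|\ge1\}$ and agrees on each $B_j$ with a rotation taking $c_j$ to $y_j$.
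\end{lemma}

\begin{proof}
A rotation in a $2$-plane through an angle $\theta_j\in[0,\pi]$ takes $c_j$ to $y_j$. For $\rho\in[(4j-4)\lambda,4j\lambda]$, let $R(\rho)$ be the rotation in this plane whose angle equals $\theta_j$ on the middle half of the interval and falls linearly to $0$ at both ends. For $\rho\ge1$, let $R(\rho)$ be the identity. Then $R$ is $(\pi/\lambda)$-Lipschitz in the operator norm. The map $T(z)=R(|z|)z$ has the required form on the balls $B_j$ and on $\{|z|\ge1\}$. For $|w|\le|z|$, write
$$
T(z)-T(w)=R(|z|)(z-w)+\bigl(R(|z|)-R(|w|)\bigr)w.
$$
The last term vanishes unless $|w|<1$, so $T$ is $M$-Lipschitz. The same estimate applies to $T^{-1}(z)=R(|z|)^{-1}z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embedding}]
Rescale $K$ so that $D=2$. By connectedness, $K$ meets every sphere of radius at most $1$ whose center is in $K$. We construct $M$-bi-Lipschitz homeomorphisms $f_n$ of $\mathbb R^d$ such that on each ball of generation $n$, the map $f_n$ is a rigid motion sending the center into $K$. For $f_0$, take a translation.

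Suppose that $f_n$ is given, and let $B$ be a ball of generation $n$ with center $c$. Since $K$ meets the sphere of radius $\lambda^n|c_j|$ around $f_n(c)$, there are points $y_j$ with $|y_j|=|c_j|$ and $f_n(c+\lambda^ny_j)\in K$. Take $T$ from Lemma \ref{twist} and set
$$
f_{n+1}(c+\lambda^nz)=f_n\bigl(c+\lambda^nT(z)\bigr),\qquad|z|\le1.
$$
Do this in every ball $B$ of generation $n$, and let $f_{n+1}=f_n$ elsewhere. The result is a homeomorphism with the required behavior on the balls of generation $n+1$. It is $M$-Lipschitz on each $B$, because $f_n$ is an isometry there, and also on the complement of the interiors of these balls. Cutting a segment where it crosses their boundaries, we see that $f_{n+1}$ is $M$-Lipschitz on $\mathbb R^d$. The same reasoning, with the balls $f_n(B)$, applies to its inverse.

As $|f_{n+1}-f_n|\le2\lambda^n$, the maps $f_n$ converge to an $M$-bi-Lipschitz map $f$. For $z\in E$, we have $\dist(f_n(z),K)\le\lambda^n$, so $f(z)\in K$.
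\end{proof}

\section{Intersections with rectifiable curves}

From now on, $K\subset\mathbb R^d$ is a compact UPL set with constant $\eta$. Both upper bounds will follow from one inequality, which is a quantitative form of the main implication in \cite[Theorem 4.1]{IV}:

\begin{theorem}
\label{upper}
If a non-empty set $F\subset K$ lies on a rectifiable curve $\gamma$, then
$$
\int_0^{\diam F}\mathcal P_F(r)\,dr\le\frac{2\,\ell(\gamma)}{\eta^2}.
$$
\end{theorem}

\begin{corollary}
\label{zero}
If $\int_0^1\frac{dt}{\phi(t)}=\infty$, then $K$ meets each rectifiable curve $\gamma$ in an $\mathcal H^\phi$-null set.
\end{corollary}

\begin{proof}
We may assume that $F=K\cap\gamma$ has more than one point. For every $r>0$, we have $\mathcal H^\phi_\infty(F)\le\mathcal P_F(r)\,\phi(2r)$. Hence
$$
\int_0^{\diam F}\frac{\mathcal H^\phi_\infty(F)}{\phi(2r)}\,dr\le\frac{2\,\ell(\gamma)}{\eta^2}<\infty,
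$$
which forces $\mathcal H^\phi_\infty(F)=0$.
\end{proof}

This is the first half of Theorem \ref{main}. Porosity enters the proof of Theorem \ref{upper} only through the next lemma, which says that a hole contains a thin lens. Its conclusion is essentially the uniform non-convexity condition which Tyson and Wu \cite{TW} used to study snowflake metric spaces, and we take the idea of replacing holes by lenses from them.

\begin{lemma}
\label{lens}
For any $a\ne b$, there are $u,v>0$ with $u+v=(1+\eta^2)|a-b|$ such that every $y\in K$ satisfies $|y-a|>u$ or $|y-b|>v$.
\end{lemma}

\begin{proof}
By scaling, we may assume that $|a-b|=1$. Choose $x=(1-t)a+tb$ with $0\le t\le1$ and $\dist(x,K)\ge\eta$. Put $\varepsilon=\eta^2/2$, $u=t+\varepsilon$ and $v=1-t+\varepsilon$. If $|y-a|\le u$ and $|y-b|\le v$, then
\begin{align*}
|y-x|^2&=(1-t)|y-a|^2+t|y-b|^2-t(1-t)\\
&\le4t(1-t)\varepsilon+\varepsilon^2\,\le\,\varepsilon+\varepsilon^2\,<\,\eta^2,
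\end{align*}
so $y\notin K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
It suffices to treat finite sets. Indeed, if finite sets $F_n$ increase to a dense subset of $F$, then $\diam F_n\uparrow\diam F$ and $\mathcal P_{F_n}(r)\uparrow\mathcal P_F(r)$ for each $r>0$, so monotone convergence applies. Define
$$
\mathscr E(F)=\int_0^{\infty}\bigl(\mathcal P_F(r)-1\bigr)\,dr=\int_0^{\diam F}\mathcal P_F(r)\,dr-\diam F.
$$
We claim that for any list $x_0,\dots,x_n$ of distinct points of $K$, the set $F=\{x_0,\dots,x_n\}$ satisfies
\begin{equation}
\label{eq:induction}
\eta^2\mathscr E(F)+\diam F\le2\sum_{i=1}^n|x_i-x_{i-1}|.
\end{equation}
If the points are listed in the order in which $\gamma$ first visits them, the sum is at most $\ell(\gamma)$. Since $\eta\le1$, the claim implies the theorem.

We prove \eqref{eq:induction} by induction on $n$. For $n=0$, both sides vanish. For $n\ge1$, choose $a=x_j$ and $b=x_k$ with $j<k$ and $|a-b|=\diam F$, and take $u,v$ from Lemma \ref{lens}. Applied to $y=b$, the lemma gives $|b-a|>u$. Thus there is an index $j<i\le k$ with
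$$
|x_{i-1}-a|\le u<|x_i-a|.
$$
Applied to $y=x_{i-1}$, the lemma gives $|x_{i-1}-b|>v$. Cut the list into
$$
F'=\{x_0,\dots,x_{i-1}\}\ni a,\qquad F''=\{x_i,\dots,x_n\}\ni b,
$$
and let $g=|x_i-x_{i-1}|$. By the triangle inequality,
$$
(1+\eta^2)\diam F<|x_i-a|+|x_{i-1}-b|\le\diam F'+\diam F''+2g.
$$
On the other hand, integrating \eqref{eq:packing} over $0<r<\diam F$ shows that
$$
\mathscr E(F)\le\mathscr E(F')+\mathscr E(F'')+\diam F.
$$
Together, these two inequalities yield
$$
\eta^2\mathscr E(F)+\diam F\le\bigl(\eta^2\mathscr E(F')+\diam F'\bigr)+\bigl(\eta^2\mathscr E(F'')+\diam F''\bigr)+2g.
$$
The induction hypothesis for $F'$ and $F''$ now gives \eqref{eq:induction}.
\end{proof}

\begin{remark}
Summing the excess in the triangle inequality along a curve is a well-known idea, which also underlies \cite{Okikiolu}. An estimate in the spirit of Theorem \ref{upper}, for the weight of net-tree spanners in snowflaked doubling metrics, appears in the work of Gottlieb and Solomon \cite{GS}.
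\end{remark}

\section{Intersections with chord-arc curves}

On a chord-arc curve, Theorem \ref{upper} can be applied at every location and scale. As in \cite[Section 5]{IV}, this improves integrability to a drop in dimension. The following statement gives the first half of Theorem \ref{main-cac}.

\begin{theorem}
If $\gamma$ is chord-arc with constant $C$, then
$$
\mathcal H^s(K\cap\gamma)<\infty,\qquad s=1-\frac{\eta^2\log2}{16\,C}.
$$
\end{theorem}

\begin{proof}
Put $A=4C/\eta^2$ and $\theta=\exp(-4A)$, so that $\theta^{s-1}=2$. Let $F\subset K\cap\gamma$ be any set of diameter $D>0$. All of $F$ is within arclength $CD$ of any one of its points, so $F$ lies on a subarc of length at most $2CD$. By Theorem \ref{upper},
$$
\int_{\theta D}^D\mathcal P_F(r)\,dr\le AD=\int_{\theta D}^D\frac{D}{4r}\,dr.
$$
Hence $2r\,\mathcal P_F(r)\le D/2$ for some $r\in[\theta D,D]$. Write $F$ as a union of $\mathcal P_F(r)$ sets $F_i$ of diameter at most $2r$. Then $\diam F_i\le D/2$ and
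$$
\sum_i(\diam F_i)^s\le2r\,\mathcal P_F(r)\cdot(2r)^{s-1}\le\frac D2\,(\theta D)^{s-1}=D^s.
$$
Start from $K\cap\gamma$ and repeat this subdivision $n$ times, leaving single points alone. We obtain a cover by sets of diameter at most $2^{-n}\diam K$, for which the sum of the $s$-th powers of the diameters is at most $(\diam K)^s$. Letting $n\to\infty$ finishes the proof.
\end{proof}

\end{document}
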